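# Exact Existence Criteria for Unrestricted Generalized Variational Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an unrestricted generalized variational inference (GVI) problem has a finite solution. The loss is any measurable real-valued function, and the penalty is any separable divergence whose integrand is convex on the atoms of the reference measure. Westerhout and Nguyen (2026) described the solutions for convex generators, gave explicit existence tests for particular generators, and left broader Bregman classes open. We show that the differentiable, strictly convex Bregman generators fall into three types. The first two have closed-form tests. For every generator of the third type, which includes Burg's, the sets of regularization weights at which a bounded loss has a solution are exactly the $G_\delta$ sets. This also answers negatively a question of Csiszár and Breuer on divergence balls. Finally, Rényi, Sharma–Mittal and $\gamma$-divergence penalties are reduced to the separable case.

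## 1 Introduction

Fix a prior $P$ on a measurable space $\mathcal Z$, a measurable loss $\ell:\mathcal Z\to\mathbb R$, a divergence $\mathsf D$ and a weight $\alpha>0$. The unrestricted form of GVI (Knoblauch et al., 2022) asks for the minimizers of

$$
\int_{\mathcal Z}\ell\,dQ+\alpha\,\mathsf D(Q\Vert P) \tag{1}
$$

among all probability measures $Q$. *Finite attainment* means that some minimizer has finite divergence and an integrable loss. For the Kullback–Leibler (KL) divergence the only candidate is the Gibbs posterior, and one moment of the lower tail of $\ell$ decides whether it qualifies.

Westerhout and Nguyen (2026), cited below as WN, characterize the minimizers of (1) for $f$-divergences and separable Bregman divergences. Their Theorems 1 and 2 involve an unspecified multiplier and do not say for which losses a suitable one exists. WN settle existence by separate calculations for the generators in their table, and pose the problem of finding comparable tests for broader classes of Bregman generators.

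This paper strengthens those theorems and solves that problem. Theorem 1 identifies the multiplier and the value, and gives exact tests for feasibility, boundedness and attainment. It allows infinite values and needs no convexity away from atoms. Theorems 3 and 4 turn it into tests on the loss for $f$-divergences and Bregman divergences.

The tests lead to a classification (Theorem 5). With an $f$-divergence, increasing $\alpha$ never destroys a solution. Among differentiable, strictly convex Bregman generators, this property holds for all problems if and only if

$$
\inf_{t>0}\{\psi'(ct)-\psi'(t)\}>0\quad\text{for some }c>1 .
$$

The remaining generators split into two types. In one, which contains the density powers, the successful weights of a bounded loss form a closed set up to one point. In the other they can form any $G_\delta$ set. For example, there is a Burg problem with a loss in $[0,1]$ that has a posterior precisely when $\alpha$ is irrational.

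Related existence theory appears in entropy minimization (Csiszár and Matúš, 2012), model risk (Csiszár and Breuer, 2015) and utility maximization (Aumann and Perles, 1965; Jin et al., 2008; Liang et al., 2021). We compare it with our results after their statements.

Section 2 tabulates the criteria. Section 3 develops the separable theory, Section 4 treats nonseparable penalties, and Section 5 discusses what remains open. Proofs are in the Supplementary Material, whose sections carry the prefix S.

## 2 Exact criteria

**Standing assumptions.** Let $\mu$ be $\sigma$-finite with $P\ll\mu$, and put $p=dP/d\mu$. Integrals are against $\mu$ unless indicated. A *separable divergence* equals

$$
I(q)=\int B(z,q(z))\,\mu(dz)
$$

when $Q$ has $\mu$-density $q$, and equals $\infty$ otherwise. We assume the following.

- **(A1)** $B:\mathcal Z\times[0,\infty)\to[0,\infty]$ is jointly measurable, and $B(z,p(z))=0$.
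- **(A2)** $B(z,\cdot)$ is convex for $z$ in a measurable set $\mathcal Z_0$, and $\mu$ is atomless outside $\mathcal Z_0$.
- **(A3)** Some probability measure $Q\ne P$ has finite divergence.

Assumption (A3) only excludes the case in which there is nothing to optimize. We call $B$ lower semicontinuous if every $B(z,\cdot)$ is.

A probability density $q$ is *admissible* if $\int|\ell|q<\infty$ and $I(q)<\infty$. Let $\mathcal A$ be the set of admissible densities, and put $J(q)=\int\ell q+\alpha I(q)$ and $V=\inf_{\mathcal A}J$. A *solution* is a minimizer of $J$ on $\mathcal A$.

**Candidate densities.** Let $B^*(z,y)=\sup_{t\ge0}\{yt-B(z,t)\}$. Write $\tau(z,y)$ for its left derivative in $y$, with $\tau=\infty$ where $B^*=\infty$. For $\lambda\in\mathbb R$ put

$$
y_\lambda=-\frac{\ell+\lambda}{\alpha},\qquad v_\lambda=\tau(\cdot,y_\lambda),\qquad G(\lambda)=\int v_\lambda,
$$

$$
S_\lambda(z)=\operatorname*{arg\,min}_{t\ge0}\{B(z,t)-y_\lambda(z)t\},\qquad \underline q_\lambda=\inf S_\lambda,\qquad \overline q_\lambda=\sup S_\lambda .
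$$

A *selection* of $S_\lambda$ is a measurable function lying in $S_\lambda$ almost everywhere.

**Notation.** As in WN, let $X=\ell^-$, $\ell_\star=\operatorname{ess\,inf}_P\ell$ and $b_\mu=\sup\{t:\mu(\ell<t)<\infty\}$. Define

$$
F=-\int B^*(\cdot,-|\ell|),\qquad
\lambda_0=\inf\Big\{\lambda:\int(1+X)v_\lambda<\infty\Big\}\in[-\infty,\infty].
$$

Thus $\lambda_0$ is an abscissa of convergence, and finding it involves no normalization equation. Several criteria use the tail condition

$$
\int_{\{X>M\}}X\,\tau(\cdot,X/\alpha)<\infty\quad\text{for some }M>0. \tag{2}
$$

Let $\alpha_c\in[0,\infty]$ be the infimum of the weights satisfying (2). Put $N=\int\overline q_{-b_\mu}$ if $b_\mu$ is real, and $N=\infty$ if $b_\mu=\infty$. Wherever $N$ is used, (2) forces $b_\mu>-\infty$.

**Table 1.** Finite attainment holds if and only if $F<\infty$ and the listed condition holds. The symbols $\kappa,\tau_+$ and the three types are defined in Sections 3.2 and 3.3.

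| Penalty | Examples | Condition |
|---|---|---|
| $f$-divergence, $\kappa<\infty$ | Hellinger, reverse KL, Jensen–Shannon, total variation | $\ell_\star>-\infty$ and $\int\tau_+(\kappa-(\ell-\ell_\star)/\alpha)\,dP\ge1$ |
| $f$-divergence, $\kappa=\infty$, $\alpha\ne\alpha_c$ | any superlinear generator | $\alpha>\alpha_c$ |
| Bregman, type I | $t\log t$, $\;t^2-\log t$ | (2) |
| Bregman, type II | density power, $\;e^t$ | (2) and $N\ge1$ |
| Bregman, type III | Burg, Bose–Einstein | Theorem 4 |
| Reversed density power, $\mu$ atomless | nonconvex for $\beta>1$ | (2) and $N\ge1$ |

## 3 General theory for separable divergences

### 3.1 Arbitrary integrands

Call $\lambda$ *balanced* if $S_\lambda$ is nonempty almost everywhere and one of the following holds:

- **(B1)** $\int\underline q_\lambda<1<\int\overline q_\lambda$ and $\int X\underline q_\lambda<\infty$;
- **(B2)** one of $\underline q_\lambda,\overline q_\lambda$ is a selection $q$ with $\int q=1$ and $\int Xq<\infty$.

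**Theorem 1 (Separable solution).** *Assume (A1)–(A3). An admissible density exists if and only if $F<\infty$. In that case the following hold.*

1. *$V>-\infty$ if and only if $\int B^*(\cdot,(X-M)_+/\alpha)<\infty$ for some $M\ge0$. Then $\lambda^\star=\min\{\lambda:G(\lambda)\le1\}$ exists, and*
$$V=-\lambda^\star-\alpha\int B^*(\cdot,y_{\lambda^\star}).$$
2. *If $V>-\infty$, the solutions are exactly the selections $q$ of $S_{\lambda^\star}$ with $\int q=1$ and $\int Xq<\infty$. One exists if and only if $\lambda^\star$ is balanced.*
3. *If $B$ is lower semicontinuous, finite attainment holds if and only if one of the following is true: $\lambda_0=-\infty$; $\lambda_0$ is real and $G(\lambda_0)>1$; or $\lambda_0$ is real and balanced.*

The proof is in Section S1.

Convexity on atoms cannot be dropped. Take counting measure on two points, $p=(\frac12,\frac12)$, $\ell=(0,1)$ and $B(z,t)=|t-\frac12|^{1/2}$. A solution exists by compactness, and it differs from $p$ when $\alpha$ is small. Yet every selection of every $S_\lambda$ is at most $p$.

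A mild growth condition identifies $\lambda_0$ explicitly.

**Proposition 2 (A closed-form test).** *Let $B$ be lower semicontinuous. Suppose there are a constant $C$ and a function $g>0$ such that, for all $z$,*

$$
\tau(z,y+1)\le C\{1+\tau(z,y)\}\quad(y\ge0),\qquad \tau(z,y)\ge g(y)\quad(y>0). \tag{3}
$$

*Then finite attainment holds if and only if $F<\infty$, (2) holds, and $N\ge1$.*

Section S2 proves this and verifies (3) for the density power divergence with its arguments exchanged:

$$
B(z,t)=\frac{t^{1+\beta}}{1+\beta}-\frac{p\,t^\beta}{\beta}+\frac{p^{1+\beta}}{\beta(1+\beta)},\qquad\beta>0. \tag{4}
$$

For $\beta>1$ this integrand is not convex, so the theorems of WN do not apply. At $\beta=2$ a solution equals $\frac12\{p+(p^2+4y_{\lambda^\star})^{1/2}\}$ where $y_{\lambda^\star}>-3p^2/16$, and vanishes where $y_{\lambda^\star}<-3p^2/16$. It therefore jumps from $3p/4$ to zero at the threshold.

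**Relation to existing results.** The framework of Theorem 1 is classical. The multiplier rule for nonconvex integrands on atomless spaces goes back to Aumann and Perles (1965). Csiszár and Matúš (2012) develop the duality for strictly convex integrands. Existence is decided by the mass at an extreme multiplier in Jin et al. (2008) and Csiszár and Breuer (2015). Liang et al. (2021) extend that comparison to state-dependent utilities that are nondecreasing, upper semicontinuous and sublinear, using the smallest and largest selections.

Theorem 1 makes none of these shape assumptions, and parts 1 and 2 need no semicontinuity. It also decides feasibility and the separate finiteness of the two terms in (1), without integrability under the prior. The quantity $F$ extends the pointwise minimization that WN use for density power and Burg, and Proposition 2 extends their Corollary S10(i).

### 3.2 $f$-divergences

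Let $f$ be convex and lower semicontinuous on $[0,\infty)$, finite on $(0,\infty)$, with $f(1)=0$. Subtracting a supporting line at $1$, we may assume $f\ge0$. Take $\mu=P$ and $B(z,t)=f(t)$. Put $\kappa=\lim_{t\to\infty}f(t)/t$. Let $\tau_+$ be the right derivative of $f^*$, with $\tau_+(\kappa)=\infty$.

**Theorem 3 ($f$-divergence criteria).** *Assume $F<\infty$.*

1. *If $\kappa<\infty$, finite attainment holds if and only if $\ell_\star>-\infty$ and*
$$\int\tau_+\Big(\kappa-\frac{\ell-\ell_\star}{\alpha}\Big)\,dP\ge1.$$
2. *If $\kappa=\infty$, finite attainment holds for $\alpha>\alpha_c$ and fails for $\alpha<\alpha_c$. If the first inequality in (3) holds, finite attainment is equivalent to (2) at every weight.*

*In both cases, finite attainment at one weight implies it at every larger weight.*

The proof is in Section S3. For a superlinear generator violating (3), Theorem 1 decides the remaining weight $\alpha_c$. As an example of part 1, take $f(t)=|t-1|$. A solution then exists exactly when $\ell_\star>-\infty$ and either $P(\ell=\ell_\star)>0$ or $\ell\le\ell_\star+2\alpha$ almost surely.

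**Relation to existing results.** WN obtain such tests for the six $f$-divergence rows of their table. For differentiable, strictly convex generators, related threshold results are due to Csiszár and Breuer (2015) and Daunas et al. (2026).

### 3.3 Separable Bregman divergences

Theorem 1 applies to every Bregman generator admitted by WN. For the classification, let $\psi$ be strictly convex and differentiable on $(0,\infty)$, with $\psi(0)=\psi(0+)$. Assume that $s=\psi'(p)$ is finite, and take

$$B(z,t)=\psi(t)-\psi(p(z))-s(z)(t-p(z)).$$

Extend $(\psi')^{-1}$ by $0$ on the left and $\infty$ on the right to a continuous map $T:\mathbb R\to[0,\infty]$. Then $\tau(z,y)=T(s(z)+y)$. Moreover $S_\lambda=\{v_\lambda\}$ where $v_\lambda$ is finite, and $S_\lambda$ is empty elsewhere.

Say that $\psi'$ is *expanding* on $A\subseteq(0,\infty)$ if

$$\inf_{t\in A}\{\psi'(ct)-\psi'(t)\}>0\quad\text{for some }c>1.$$

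The generator is of

- **type I** if $\psi'$ is expanding on $(0,\infty)$;
- **type II** if $\psi'(0+)>-\infty$ and $\psi'$ is expanding on $[1,\infty)$;
- **type III** otherwise.

The types are disjoint, since type I forces $\psi'(0+)=-\infty$. Every generator with $\psi'(\infty)<\infty$ is of type III.

**Theorem 4 (Bregman criteria).** *Assume $F<\infty$. Finite attainment holds when $\lambda_0=-\infty$ and fails when $\lambda_0=\infty$. When $\lambda_0$ is real, it holds if and only if $G(\lambda_0)>1$, or $G(\lambda_0)=1$ and $\int Xv_{\lambda_0}<\infty$. This criterion has the following closed forms.*

1. *For type I, it is (2).*
2. *For type II, it is (2) together with either $b_\mu=\infty$ or $\int T(s+(b_\mu-\ell)/\alpha)\ge1$.*
3. *Suppose $\kappa=\psi'(\infty)<\infty$ and $\psi'$ is expanding on $(0,1]$. Put $h=\kappa-s+\ell/\alpha$, $h_\star=\operatorname{ess\,inf}_\mu h$ and $\bar h=h-h_\star$. The criterion is that $h_\star>-\infty$ and one of the following two lines holds:*
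$$\int T(\kappa-\bar h)>1\quad\text{and}\quad\int(1+X)\,T(\kappa-1-\bar h)<\infty;$$
$$\int T(\kappa-\bar h)=1\quad\text{and}\quad\int X\,T(\kappa-\bar h)<\infty.$$

The proof is in Section S3. Part 3 covers Burg's generator $-\log t$, all density powers of negative order, and the Bose–Einstein generator $t\log t-(1+t)\log(1+t)$.

### 3.4 Dependence on the regularization weight

Let $E\subseteq(0,\infty)$ be the set of weights at which finite attainment holds. The next theorem shows that the possible sets $E$ determine the type of the generator.

**Theorem 5 (Bregman trichotomy).** *Fix $\psi$ as in Section 3.3, and let $(\mathcal Z,\mu,P,\ell)$ vary.*

1. *If $\psi$ is of type I, then $E$ is always upward closed, and $E=(0,\infty)$ for bounded losses.*
2. *If $\psi$ is of type II and the loss is bounded, then $E$ becomes closed in $(0,\infty)$ after adding at most one point. For some bounded loss, $E$ is not upward closed.*
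3. *If $\psi$ is of type III, the sets $E$ arising from bounded losses are exactly the $G_\delta$ subsets of $(0,\infty)$. Each arises on a countable space with $p>0$ and $0\le\ell\le1$.*

The same irregularity appears when the penalty is replaced by a constraint.

**Corollary 6 (Divergence balls).** *For every generator of type III, there are a reference measure, a prior and a loss with values in $[0,1]$ such that the set*

$$\Big\{k>0:\ \inf_{\mathsf D(Q\Vert P)\le k}\int\ell\,dQ\ \text{ is attained}\Big\}$$

*has uncountably many connected components.*

Both results are proved in Section S4.

**Relation to existing results.** Csiszár and Breuer (2015) show that for $f$-divergence balls a worst-case distribution exists either for all radii, or for radii below a critical value and not above it. They also exhibit Bregman balls with no worst-case distribution at any radius. Their introduction leaves open whether these patterns are the only ones in general. Corollary 6 shows that they are not, even for Burg's generator.

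A growth condition like expansion on $[1,\infty)$ was used by Csiszár (1995) to pass from Bregman convergence to $L^1$ convergence. Our proof of part 3 writes a given function as a positive series of bumps by repeatedly removing a fixed fraction of the remainder. That device comes from work on sums of Poisson kernels (Bonsall and Walsh, 1989; Hayman and Lyons, 1990). We know of no earlier form of the classification.

## 4 Rényi, Sharma–Mittal and $\gamma$-divergences

Let $w:\mathcal Z\to\mathbb R^m$, with $m\ge0$, be measurable and integrable under every probability density $q$ with $I(q)<\infty$. For such $q$ put $x(q)=(I(q),\int wq)$. Let $\Omega\subseteq\mathbb R^{1+m}$ be an open convex set containing all these points, and let $H\in C^1(\Omega)$ have a positive partial derivative in its first coordinate. Consider the penalty

$$\mathsf D(Q\Vert P)=H(x(q)), \tag{5}$$

set to $\infty$ when the underlying separable divergence is infinite.

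For $\xi=(\xi_0,\xi')\in(0,\infty)\times\mathbb R^m$, *problem $\xi$* is the separable problem with loss $\ell+\xi'\cdot w$ and weight $\xi_0$. Its admissible set is again $\mathcal A$. Theorem 1 gives its value $V(\xi)$ and all its solutions. Define the profile

$$\Phi(x)=\alpha H(x)+\sup_\xi\{V(\xi)-\xi\cdot x\},\qquad x\in\Omega.$$

**Theorem 7 (Nonseparable solution).** *Assume (A1)–(A3) and $F<\infty$. With the penalty (5), the infimum of (1) over $\mathcal A$ equals $\inf_\Omega\Phi$. A density $q\in\mathcal A$ attains it if and only if $x(q)$ minimizes $\Phi$ and $q$ solves problem $\alpha\nabla H(x(q))$.*

*If $H$ is concave, finite attainment holds if and only if $\Phi$ has a minimizer $x$ for which problem $\alpha\nabla H(x)$ has a solution.*

The proof is in Section S5.

For Rényi divergences of order $r>0$, $r\ne1$, take $m=0$, $f(t)=(t^r-rt+r-1)/\{r(r-1)\}$ and $H(k)=(r-1)^{-1}\log\{1+r(r-1)k\}$. Replacing the logarithm by a suitably normalized power gives the Sharma–Mittal divergences.

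The $\gamma$-divergence of Fujisawa and Eguchi (2008) is among the GVI penalties of Knoblauch et al. (2022), but is not treated by WN. For $\gamma>0$, $p>0$ and $c=\int p^{1+\gamma}<\infty$, it is

$$\frac{\log\int q^{1+\gamma}}{\gamma(1+\gamma)}-\frac{\log\int p^\gamma q}{\gamma}+\frac{\log c}{1+\gamma}.$$

Take $w=p^\gamma$ and the Bregman generator $t^{1+\gamma}/\{\gamma(1+\gamma)\}$. Then

$$\int q^{1+\gamma}=\gamma(1+\gamma)I(q)+(1+\gamma)\int wq-\gamma c,$$

so the penalty has the form (5). Every solution is therefore of the form $(a_1p^\gamma+a_2-a_3\ell)_+^{1/\gamma}$ with $a_3>0$.

## 5 Discussion

For the Bregman generators of Section 3.3, existence at one weight guarantees existence at larger weights only in type I. For the other types, a procedure that tunes $\alpha$ cannot in general infer existence at one weight from existence at a smaller one.

Three questions remain. First, Theorem 7 is an exact reduction, but its criterion involves minimizing a profile. WN's more explicit Rényi criteria have no counterpart here for the $\gamma$-divergence. Second, Theorem 5 does not identify which closed sets occur for a given generator of type II. Third, like WN, we assign infinite divergence to measures not dominated by $\mu$, and other conventions would change the tests at the endpoint.

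---

# Supplementary Material

## S1 Proof of Theorem 1

We replace $\mu$ by its completion, which changes no density up to null sets. We use two standard theorems.

- **Measurable selection** (Castaing and Valadier, 1977, Theorems III.22 and III.23). A product-measurable subset of $\mathcal Z\times[0,\infty)$ has a measurable projection on $\mathcal Z$, and contains the graph of a measurable function on that projection.
- **Lyapunov's theorem.** For an integrable $\mathbb R^n$-valued function $g$ on an atomless measure space, the set of integrals $\int_Ag$ over measurable sets $A$ is convex.

The first makes all pointwise suprema, infima and choices below measurable. We omit the argument $z$, and fix an integrable function $\rho>0$.

The function $B^*$ is convex, lower semicontinuous and nondecreasing, with $B^*(0)=0$ and $B^*(y)\ge py$. Hence $\tau$ is nonnegative, nondecreasing and left-continuous in $y$, and so jointly measurable. Also

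$$
B^*(y)=\int_0^y\tau(u)\,du,\qquad \tau(0)\le p\le\tau(y')\quad(y'>0). \tag{S1}
$$

In particular, $G$ is nonincreasing and, by monotone convergence, right-continuous.

Let $\mathcal F$ be the set of measurable $q\ge0$ with $\int(1+|\ell|)q<\infty$ and $I(q)<\infty$.

**Lemma S1 (Mixing).** *Let $q_0,q_1\in\mathcal F$ and $\theta\in[0,1]$. There is $q\in\mathcal F$ for which $\int q$ and $\int\ell q$ are the averages, with weights $1-\theta$ and $\theta$, of their values at $q_0$ and $q_1$, and $I(q)$ is at most the corresponding average. Finitely many further integrals $\int w_iq$ can be averaged as well, provided $w_iq_0$ and $w_iq_1$ are integrable. If $q_0,q_1$ are selections of $S_\lambda$, so is $q$.*

*Proof.* On $\mathcal Z_0$ put $q=(1-\theta)q_0+\theta q_1$. There both $B$ and $S_\lambda$ are convex.

Outside $\mathcal Z_0$, apply Lyapunov's theorem to the vector with entries $q_1-q_0$, $\ell(q_1-q_0)$, $B(q_1)-B(q_0)$ and $w_i(q_1-q_0)$. Some set carries exactly the fraction $\theta$ of each integral. Put $q=q_1$ on that set and $q=q_0$ on the rest. ∎

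**Feasibility.** Since $F=\int\inf_{t\ge0}\{|\ell|t+B(t)\}$, an admissible density forces $F<\infty$.

Conversely, let $F<\infty$, and choose $r$ that attains this pointwise infimum to within $\rho$. Replacing $r$ by $\min(r,p)$ does not increase the integrand. So we may assume $r\le p$, and then $r\in\mathcal F$.

By (A3) there is a probability density $\tilde q\ne p$ with $I(\tilde q)<\infty$. The functions $\min(p,\tilde q)$ and $\max(p,\tilde q)$ have finite $I$, and finite masses respectively below and above one. Replace each by $r$ on $\{|\ell|>n\}$. For large $n$, this gives elements of $\mathcal F$ with masses on both sides of one. Lemma S1 then gives an admissible density.

From now on $F<\infty$.

**Duality.** Put $K(\lambda)=\int B^*(y_\lambda)$ and $d(\lambda)=-\lambda-\alpha K(\lambda)$. The integrand is at least the integrable function $y_\lambda r-B(r)$, so $K(\lambda)\in(-\infty,\infty]$. We claim that

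$$
d(\lambda)=\inf_{q\in\mathcal F}\Big\{J(q)+\lambda\Big(\int q-1\Big)\Big\}. \tag{S2}
$$

Equivalently, $K(\lambda)=\sup_{q\in\mathcal F}\int\{y_\lambda q-B(q)\}$. The supremum is clearly at most $K(\lambda)$. For the reverse inequality we use the usual interchange argument (compare Rockafellar and Wets, 1998, Theorem 14.60).

Let $c<K(\lambda)$. For large $n$, the integrable function $g=\min\{B^*(y_\lambda),n\rho\}-\rho/n$ has $\int g>c$. Since $g<B^*(y_\lambda)$, there is a measurable $t\ge0$ with $y_\lambda t-B(t)\ge g$. Take sets $Z_j\uparrow\mathcal Z$ of finite measure on which $|\ell|$, $t$ and $B(t)$ are bounded. Let $q_j$ equal $t$ on $Z_j$ and $r$ elsewhere. Then $q_j\in\mathcal F$, and

$$\liminf_j\int\{y_\lambda q_j-B(q_j)\}\ge\int g>c.$$

This proves (S2). In particular $d\le V$.

By Lemma S1, the function $\phi(a)=\inf\{J(q):q\in\mathcal F,\ \int q=a\}$ is convex, and it is less than $\infty$ near $a=1$. If $V=\phi(1)>-\infty$, then $\phi$ has a subgradient $-\lambda$ at $1$, and (S2) gives $d(\lambda)=V$. Thus $V>-\infty$ if and only if $K$ is finite somewhere, and in that case $V=\max d$.

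The function $K$ is nonincreasing. For $M\ge0$, the positive part of $B^*(y_M)$ is $B^*((X-M)_+/\alpha)$. This proves the first assertion of part 1.

**The multiplier.** Let $V>-\infty$. If $K(\lambda')<\infty$ and $\lambda<\lambda'$, then (S1) and Tonelli's theorem give

$$
d(\lambda')-d(\lambda)=\int_\lambda^{\lambda'}\{G(u)-1\}\,du. \tag{S3}
$$

Apply (S2) to elements of $\mathcal F$ with masses on both sides of one. This shows that $d(\lambda)\to-\infty$ as $\lambda\to\pm\infty$. By (S3), $G$ therefore takes values both above and below one. Right-continuity shows that $\lambda^\star$ exists. Since $G>1$ to the left of $\lambda^\star$ and $G\le1$ to its right, (S3) shows that $\lambda^\star$ maximizes $d$. This completes part 1.

**The solutions.** Let $\lambda$ be arbitrary, and let $q$ be a selection of $S_\lambda$ with $\int(1+X)q<\infty$. Comparison with $r$, as in WN's Lemma S2, gives

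$$0\le\ell^+q+\alpha B(q)\le(\ell+\lambda)r+\alpha B(r)+(X-\lambda)q.$$

Hence $q\in\mathcal F$. If also $\int q=1$, then $J(q)=d(\lambda)\le V$, so $q$ is a solution.

Conversely, if $V>-\infty$, every $q\in\mathcal A$ satisfies

$$J(q)-V=\alpha\int\{B(q)+B^*(y_{\lambda^\star})-y_{\lambda^\star}q\}.$$

The integrand is nonnegative and vanishes exactly where $q\in S_{\lambda^\star}$. This proves the description of the solutions.

Nonnegativity of that integrand also gives $Xq\le\ell^+q+\lambda^\star q+\alpha B(q)+\alpha B^*(y_{\lambda^\star})$ for any density $q$. So when $V>-\infty$, no density of finite divergence has expected loss $-\infty$. Our notion of solution therefore agrees with WN's finite attainment.

**Balance.** We show that $\lambda$ is balanced if and only if $S_\lambda$ has a selection $q$ with $\int q=1$ and $\int Xq<\infty$.

Such a selection satisfies $\underline q_\lambda\le q\le\overline q_\lambda$. If either bound has mass one, it equals $q$ almost everywhere, and (B2) holds. Otherwise (B1) holds.

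For the converse, only (B1) needs an argument. Choose a selection $q_0\le\underline q_\lambda+\varepsilon\rho/(1+X)$, with $\varepsilon$ so small that $\int q_0<1$. Then $\int Xq_0<\infty$. Next choose a selection $g\ge\min(\overline q_\lambda,n\rho)-\rho/n$, with $n$ so large that $\int g>1$.

There is a set $A$ of finite measure, with $g$ and $X$ bounded on $A$, such that $\int_Ag>1$. Let $q_1$ equal $g$ on $A$ and $q_0$ elsewhere. By the comparison inequality above, $q_0,q_1\in\mathcal F$. Lemma S1 gives a selection of mass one in $\mathcal F$. This completes part 2. It also shows that any balanced $\lambda$ yields a solution.

**Lemma S2 (Extreme selections).** *Fix $z$ and $y$. Suppose $B(z,\cdot)$ is lower semicontinuous and $B^*(z,y')<\infty$ for some $y'>y$. Then the maximizers of $yt-B(z,t)$ form a nonempty compact set. Its least and greatest elements are the left and right derivatives of $B^*(z,\cdot)$ at $y$.*

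*Proof.* We have $ut-B(t)\le B^*(y')-(y'-u)t$. So for $u$ near $y$, maximizers of $ut-B(t)$ exist, form a closed set, and are uniformly bounded. Each is a subgradient of $B^*$ at $u$. As $u\uparrow y$ or $u\downarrow y$, they therefore converge to the left or right derivative at $y$. These limits are maximizers at $y$, by lower semicontinuity of $B$ and continuity of $B^*$ at $y$. Every maximizer at $y$ is a subgradient, so it lies between them. ∎

**Part 3.** Suppose a solution $q$ exists. Then $q$ is a subgradient of $B^*$ at $y_{\lambda^\star}$, so $v_{\lambda^\star}\le q$. Hence $\lambda_0\le\lambda^\star$. If $\lambda_0$ is real and $G(\lambda_0)\le1$, then $\lambda_0=\lambda^\star$, which is balanced.

For sufficiency, the balanced case is already proved. Suppose that $\lambda_0=-\infty$, or that $\lambda_0$ is real with $G(\lambda_0)>1$. By (S1),

$$
B^*(y_\lambda)\le\alpha^{-1}(X+|\lambda|)\,v_\lambda. \tag{S4}
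$$

So $K(\lambda)<\infty$ for $\lambda>\lambda_0$. Hence $V>-\infty$, and $\lambda^\star>\lambda_0$.

Choose $\lambda_1\in(\lambda_0,\lambda^\star)$. Since $B^*(y_{\lambda_1})$ is finite almost everywhere, Lemma S2 shows that

$$\underline q_{\lambda^\star}=v_{\lambda^\star},\qquad\overline q_{\lambda^\star}=\lim_{\lambda\uparrow\lambda^\star}v_\lambda\le v_{\lambda_1},$$

and that both are selections. Both are integrable against $1+X$. Dominated convergence gives $\int\underline q_{\lambda^\star}\le1\le\int\overline q_{\lambda^\star}$. Thus $\lambda^\star$ is balanced. ∎

## S2 Proof of Proposition 2

We may assume $F<\infty$. Iterating (3), for each $c\ge0$ there is $C_c$ with $\tau(y+c)\le C_c\{1+\tau(y)\}$ for $y\ge0$. In particular $\tau$ is finite, so Lemma S2 applies everywhere. Below, $C'$ denotes constants independent of $z$.

Suppose that $\int(1+X)v_\lambda<\infty$. For $t<-\lambda$, we have $v_\lambda\ge g((-\lambda-t)/\alpha)>0$ on $\{\ell<t\}$. This set therefore has finite measure, and so $-\lambda\le b_\mu$. On $\{X>\alpha+|\lambda|\}$ we have $y_\lambda\ge1$ and $v_\lambda\ge g(1)$, so $\tau(X/\alpha)\le C'v_\lambda$. Hence (2) holds. In particular, failure of (2) gives $\lambda_0=\infty$.

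Now assume (2). Then $\mu(X>M)<\infty$, so $b_\mu>-\infty$. For any $\lambda$ we have the following bounds:

- on $\{X>M\}$, $v_\lambda\le C'\tau(X/\alpha)$, because $\tau(X/\alpha)\ge g(M/\alpha)$ there;
- on $\{X\le M,\ \ell\ge-\lambda\}$, $v_\lambda\le p$;
- on $\{X\le M,\ \ell<-\lambda\}$, $v_\lambda\le C'(1+p)$.

The last set has finite measure when $-\lambda<b_\mu$. Therefore $\lambda_0=-b_\mu$.

Since $\overline q_\lambda\le v_{\lambda-1}$, the first bound also shows that every selection $q$ of finite mass has $\int Xq<\infty$. If $b_\mu=\infty$ or $G(\lambda_0)>1$, then $N>1$ and Theorem 1 gives a solution. Otherwise $\int\underline q_{\lambda_0}\le1$, and $\lambda_0$ is balanced exactly when $N\ge1$. ∎

**The reversed density power.** For (4) we have $\partial_tB=t^{\beta-1}(t-p)$, and $\tau(0)=p$. For $y>0$, any maximizer $t$ of $yt-B(t)$ satisfies $t>p$ and $t^{\beta-1}(t-p)=y$. Hence $t^\beta\ge y$, and either $t\le2p$ or $t^\beta\le2y$. So

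$$\max\{p,y^{1/\beta}\}\le\tau(y)\le2p+(2y)^{1/\beta}\qquad(y\ge0),$$

which implies (3).

## S3 Proofs of Theorems 3 and 4

**Theorem 3, part 1.** The conjugate $f^*$ is finite below $\kappa$ and infinite above it. If $\ell_\star=-\infty$, every $v_\lambda$ is infinite with positive probability, so $\lambda_0=\infty$.

Otherwise $X$ is essentially bounded. The function $v_\lambda$ is essentially bounded for $\lambda>-\ell_\star-\alpha\kappa$, and is infinite with positive probability for $\lambda<-\ell_\star-\alpha\kappa$. Hence $\lambda_0=-\ell_\star-\alpha\kappa$ and $y_{\lambda_0}=\kappa-(\ell-\ell_\star)/\alpha$.

If $G(\lambda_0)>1$, then both attainment and the stated inequality hold. If $G(\lambda_0)\le1$, then almost surely

$$S_{\lambda_0}=\partial f^*(y_{\lambda_0})=[v_{\lambda_0},\tau_+(y_{\lambda_0})]\cap\mathbb R\ne\emptyset.$$

So $\lambda_0$ is balanced exactly when the stated inequality holds. Its left side is nondecreasing in $\alpha$.

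**Theorem 3, part 2.** Here $\tau$ is finite, so $v_\lambda$ is bounded wherever $X$ is bounded. If $\alpha_c<\alpha'<\alpha$, then for each $\lambda$ we have $y_\lambda\le X/\alpha'$ once $X$ is large. Thus $\lambda_0=-\infty$. If $\alpha<\alpha'<\alpha_c$, then $y_\lambda\ge X/\alpha'$ once $X$ is large. Thus $\lambda_0=\infty$. The assertion about (2) is Proposition 2 with $g=1$ and $b_\mu=\infty$. ∎

**Theorem 4.** The general criterion is part 3 of Theorem 1, because $S_\lambda$ has at most one point. For the closed forms, observe that $\psi'(ct)-\psi'(t)\ge\delta$ implies

$$T(y+\delta)\le c\,T(y)\qquad\text{at }y=\psi'(t). \tag{S5}$$

For type I, $\psi'$ maps onto $\mathbb R$ and (S5) holds for all $y$. A bounded shift of the argument therefore changes $T$ by a bounded factor. Hence $v_\lambda\le C'p$ on $\{X\le M\}$, and $v_\lambda$ is comparable to $T(s+X/\alpha)$ on $\{X>M\}$. So $\lambda_0=-\infty$ if (2) holds, and $\lambda_0=\infty$ otherwise.

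For type II, (S5) gives $T(y+\delta)\le c\max\{1,T(y)\}$ for all $y$. Also $T(s+y)\ge T(\psi'(0+)+y)>0$ for $y>0$. Thus (3) holds, and Proposition 2 applies.

In part 3, $v_\lambda=T(\kappa-h-\lambda/\alpha)$. This is infinite on a set of positive measure when $\lambda<-\alpha h_\star$. The function $T$ is positive, finite and continuous on $(-\infty,\kappa)$, and (S5) holds for $y\le\psi'(1)$. So for each $a>0$, the ratio $T(\kappa-a-u)/T(\kappa-1-u)$ is bounded above and away from zero over $u\ge0$.

It follows that $\lambda_0=-\alpha h_\star$ if $h_\star>-\infty$ and $\int(1+X)T(\kappa-1-\bar h)<\infty$. Otherwise $\lambda_0=\infty$. Substituting $v_{\lambda_0}=T(\kappa-\bar h)$ in the general criterion gives the two stated alternatives. In the second, finiteness of $\int(1+X)T(\kappa-1-\bar h)$ is automatic. ∎

## S4 Proofs of Theorem 5 and Corollary 6

Write $\theta=1/\alpha$. For a bounded loss, $F\le\int|\ell|p<\infty$ and (2) holds trivially.

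### Types I and II

Part 1 follows from Theorem 4, since $F$ does not depend on $\alpha$ and (2) persists as $\alpha$ increases.

For part 2, let the loss be bounded. If $b_\mu=\infty$, then $E=(0,\infty)$. Otherwise split $N=\int T(s+\theta(b_\mu-\ell))$ into its parts over $\{\ell\ge b_\mu\}$ and $\{\ell<b_\mu\}$.

The first part has integrand at most $p$, so it is continuous in $\theta$. The second has an integrand nondecreasing in $\theta$. So for some $\theta_1\in[0,\infty]$, it is finite and continuous below $\theta_1$ and infinite above $\theta_1$. Hence $\{\theta:N\ge1\}$ contains all its limit points in $(0,\infty)$ except possibly $\theta_1$.

For the example, take counting measure on $\{a,b\}\cup\{1,2,\dots\}$. Put

$$p(a)=p(b)=\tfrac14,\quad p(n)=2^{-n-1},\qquad \ell(a)=-\varepsilon,\quad\ell(b)=1,\quad\ell(n)=0.$$

Then $b_\mu=0$ and

$$N=\tfrac12+T\big(\psi'(\tfrac14)+\varepsilon\theta\big)+T\big(\psi'(\tfrac14)-\theta\big).$$

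For small $\varepsilon>0$, this is less than one at $\theta=1$. It tends to infinity with $\theta$. So $E$ contains all small weights but not $\alpha=1$.

### Bounded losses give $G_\delta$ sets

For a bounded loss, $v_\lambda\le p$ when $\lambda$ is large, so $\lambda_0<\infty$. By (S3) and (S4), $\lambda_0=\inf\{\lambda:K(\lambda)<\infty\}$. Therefore

$$\eta_0(\theta):=-\theta\lambda_0=\sup\Big\{\eta:\int B^*(\eta-\theta\ell)<\infty\Big\}\in(-\infty,\infty].$$

The integral is jointly convex in $(\eta,\theta)$, so $\eta_0$ is concave on $(0,\infty)$. Either $\eta_0\equiv\infty$, in which case $E=(0,\infty)$, or $\eta_0$ is finite and continuous.

In the second case, Theorem 4 says that attainment is equivalent to

$$N_0(\theta):=\int T(s-\theta\ell+\eta_0(\theta))\ge1.$$

By Fatou's lemma, $N_0$ is lower semicontinuous. Hence $\{N_0\ge1\}=\bigcap_n\{N_0>1-1/n\}$ is a $G_\delta$ set.

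### Every $G_\delta$ set occurs in type III

Let $E\subseteq(0,\infty)$ be a $G_\delta$ set. Write $\{\theta>0:1/\theta\notin E\}=\bigcup_{i\ge1}A_i$ with each $A_i$ compact, and put

$$m(\theta)=1-\tfrac12\min(\theta,1)\sum_{i\ge1}2^{-i}\mathbf 1_{A_i}(\theta),\qquad\theta\ge0.$$

This function is lower semicontinuous, takes values in $[\frac12,1]$, and has $m(0)=1$. For $\theta>0$, $m(\theta)=1$ exactly when $1/\theta\in E$. We construct a problem in which $G(\lambda_0)=m(1/\alpha)$ for every $\alpha$.

**Step 1: a concave curve.** The *cells of level $n$*, for $n\ge1$, are the intervals $[(k-1)2^{-n},k2^{-n}]$ with $1\le k\le n2^n$. Put

$$\phi_n(\theta)=\frac1{n2^n}\sum_{k=1}^{n2^n}\min\{\theta,k2^{-n}\}.$$

This function is concave, has slopes in $[0,1]$, and satisfies $\phi_n(0)=0$ and $0\le\phi_n\le n$. It is affine on every cell of level at least $n$. Its slope drops by $1/(n2^n)$ at each positive endpoint of a cell of level $n$.

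Choose $\varepsilon_1\in(0,\frac12]$ with $4\varepsilon_1<\psi'(1)-\psi'(0+)$. Given $\varepsilon_n$, put $\delta_n=\varepsilon_n/(n4^n)$. Since $\psi'$ is not expanding on $(0,\infty)$, there is $t_n>0$ with

$$\psi'(8^nt_n)-\psi'(8^{-n}t_n)\le\delta_n.$$

If $\psi'(0+)>-\infty$, then $\psi'$ is not expanding on $[1,\infty)$ either, and we choose $t_n\ge1$. With $\sigma_n=\psi'(t_n)$, we obtain

$$T(\sigma_n-\delta_n)\le8^{-n}t_n,\qquad T(\sigma_n+\delta_n)\ge8^nt_n. \tag{S6}$$

Then choose $\varepsilon_{n+1}\in(0,\varepsilon_n/2]$ so small that $T(\sigma_n-2\varepsilon_{n+1})\ge t_n/2$.

Define $\eta=\sum_n\varepsilon_n\phi_n$. It is continuous and concave, its slopes lie in $[0,1]$, $\eta(0)=0$, and $0\le\eta\le4\varepsilon_1$.

**Step 2: bumps.** Let $\Delta$ be a cell of level $n$ with midpoint $u_\Delta$. Let $L_i$ be a supporting line of $\phi_i$ at $u_\Delta$, and put

$$L_\Delta=\sum_i\varepsilon_iL_i,\qquad D_\Delta=L_\Delta-\eta=\sum_i\varepsilon_i(L_i-\phi_i).$$

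Every term of the last sum is nonnegative. On $\Delta$, the terms with $i\le n$ vanish and the others are at most $\varepsilon_i$. So $D_\Delta\le2\varepsilon_{n+1}$ there. At distance at least $2^{-n}$ from $\Delta$, the term $i=n$ alone is at least $\delta_n$.

The continuous function $k_\Delta=T(\sigma_n-D_\Delta)/t_n$ on $[0,\infty)$ therefore satisfies

$$0\le k_\Delta\le1,\qquad k_\Delta\ge\tfrac12\ \text{ on }\Delta,\qquad k_\Delta\le8^{-n}\ \text{ at distance}\ge2^{-n}\text{ from }\Delta.$$

Any point is at distance less than $2^{-n}$ from at most three cells of level $n$. The bumps of the other cells of that level sum to at most $n4^{-n}$ there. In particular, the bumps of any one level sum to at most $4$.

For a continuous, compactly supported $\varphi\ge0$ on $[0,\infty)$, put

$$W_n\varphi=\tfrac14\sum_{\Delta\text{ of level }n}\varphi(u_\Delta)\,k_\Delta.$$

The preceding bounds and uniform continuity of $\varphi$ give

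$$\tfrac18\varphi-o(1)\le W_n\varphi\le\tfrac34\varphi+o(1), \tag{S7}$$

uniformly on $[0,\infty)$ as $n\to\infty$.

**Step 3: expanding $m$ in bumps.** We claim that

$$m=\sum_\Delta c_\Delta k_\Delta\quad\text{on }[0,\infty),\qquad\text{with }2^{-n-4}\le c_\Delta<\infty\text{ for cells of level }n. \tag{S8}$$

Start with $R_0=\sum_n2^{-n-4}\sum_{\Delta\text{ of level }n}k_\Delta$. This series converges uniformly, so $R_0$ is continuous, and $R_0\le\frac14$. The functions $g_j(\theta)=\inf_{u\ge0}\{m(u)+j|\theta-u|\}$ are continuous and take values in $[\frac12,1]$. They increase to $m$, by lower semicontinuity.

Suppose $r_j=g_j-R_{j-1}$ is continuous with $\inf r_j>0$, as is true for $j=1$. Choose a continuous, compactly supported $\varphi$ with $0\le\varphi\le r_j$ and $\varphi=r_j$ on $[0,j]$. By (S7), for large $n$,

$$W_n\varphi\le\tfrac45r_j\ \text{ on }[0,\infty),\qquad W_n\varphi\ge\tfrac19r_j\ \text{ on }[0,j].$$

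Put $R_j=R_{j-1}+W_n\varphi$. Then $r_{j+1}\ge r_j/5$, so the construction continues.

The functions $R_j$ increase to a limit $R\le m$. At a fixed $\theta$ and for $j\ge\theta$, we have $R_j-R_{j-1}\ge\frac19(g_j-R_{j-1})$. Letting $j\to\infty$ gives $R\ge m$. Collecting the nonnegative coefficients of each bump proves (S8). Each $c_\Delta$ is at most $2$, since $k_\Delta\ge\frac12$ on $\Delta$ and $m\le1$.

**Step 4: the problem.** Let $\mathcal Z$ be the countable set of all cells. For $\Delta$ of level $n$, define

$$\mu(\{\Delta\})=\frac{c_\Delta}{t_n},\qquad s(\Delta)=\sigma_n-L_\Delta(0),\qquad p(\Delta)=T(s(\Delta)).$$

Let $\ell(\Delta)\in[0,1]$ be the slope of $L_\Delta$.

We have $0\le L_\Delta(0)\le\eta(u_\Delta)\le4\varepsilon_1$. By the choices of $\varepsilon_1$ and $t_n$, this gives $\psi'(0+)<s(\Delta)\le\sigma_n$. Hence $0<p<\infty$ and $s=\psi'(p)$. Evaluating (S8) at $\theta=0$ gives $\int p=m(0)=1$. Moving a little mass between two cells shows that (A3) holds.

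Fix $\theta=1/\alpha>0$, and write $\lambda=-(\eta(\theta)+a)/\theta$ with $a\in\mathbb R$. Then

$$v_\lambda(\Delta)=T(\sigma_n-D_\Delta(\theta)+a).$$

At $a=0$, (S8) gives $G(\lambda)=m(\theta)$.

Let $a>0$. For all large $n$, the point $\theta$ lies in a cell $\Delta$ of level $n$, and $a\ge\delta_n+2\varepsilon_{n+1}$. By (S6), that cell contributes at least $2^{-n-4}8^n$ to $G(\lambda)$. Hence $G(\lambda)=\infty$.

Since $X=0$, it follows that $\lambda_0=-\eta(\theta)/\theta$ and $G(\lambda_0)=m(\theta)\le1$. By Theorem 4, finite attainment holds exactly when $m(\theta)=1$, that is, when $\alpha\in E$. ∎

### Proof of Corollary 6

Use the construction above with $E$ the positive irrationals. The function $U(k)=\inf\{\int\ell q:q\in\mathcal A,\ I(q)\le k\}$ is finite and convex on $[0,\infty)$, and so continuous on $(0,\infty)$. At each weight, $V=\inf_k\{U(k)+\alpha k\}$.

For irrational $\alpha$, let $q_\alpha$ be the solution and put $k_\alpha=I(q_\alpha)$. Then $q_\alpha$ attains $U(k_\alpha)$, and $k_\alpha$ minimizes $U(k)+\alpha k$. Also $k_\alpha>0$. Otherwise $q_\alpha=p>0$, which would make $\ell$ constant and give a solution at every weight.

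Take $\alpha_1<\alpha_2<\alpha_3$, with $\alpha_2$ rational and the other two irrational. The two minimizing properties give $k_{\alpha_3}\le k_{\alpha_1}$. They also show that, outside $[k_{\alpha_3},k_{\alpha_1}]$, the function $U(k)+\alpha_2k$ is at least its value at the nearer endpoint. So it has a global minimizer $k$ in that interval.

A density attaining $U(k)$ would be a solution at weight $\alpha_2$, which is impossible. Thus any two of the radii $k_\alpha$ are separated by a radius without attainment. ∎

## S5 Proof of Theorem 7

Write $L(q)=\int\ell q$, and let $V_H$ be the infimum of (1) over $\mathcal A$. For $x=(x_0,x')$ put

$$U(x)=\inf\Big\{L(q):q\in\mathcal A,\ I(q)\le x_0,\ \int wq=x'\Big\}.$$

By Lemma S1, $U$ is convex. Since $H$ increases in its first coordinate, $V_H=\inf_\Omega(U+\alpha H)$.

**The value.** The infimum of $U(x)+\xi\cdot x$ over $x$ is $V(\xi)$ when $\xi_0>0$, and is $-\infty$ when $\xi_0<0$. When $\xi_0=0$, it is at most $V(\varepsilon,\xi')$ for every $\varepsilon>0$. So the supremum in the definition of $\Phi$ is the biconjugate $U^{**}(x)$.

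If $U$ never takes the value $-\infty$, then $U^{**}$ is its lower semicontinuous hull (Rockafellar, 1970, Theorem 12.2). Since $H$ is continuous and $\Omega$ is open, $\inf_\Omega\Phi=V_H$.

Otherwise $U=-\infty$ on the relative interior of its effective domain (Rockafellar, 1970, Theorem 7.2). That relative interior meets the open set $\Omega$, so both infima are $-\infty$.

**Necessity.** Let $q$ attain $V_H$, and put $x=x(q)$. Then $V_H\le\Phi(x)\le L(q)+\alpha H(x)=V_H$, so $x$ minimizes $\Phi$. For $\tilde q\in\mathcal A$ and $\theta\in[0,1]$, Lemma S1 gives

$$V_H\le(1-\theta)L(q)+\theta L(\tilde q)+\alpha H\big((1-\theta)x+\theta x(\tilde q)\big),$$

with equality at $\theta=0$. The derivative at $\theta=0$ is therefore nonnegative. This says that $q$ solves problem $\alpha\nabla H(x)$.

**Sufficiency.** Let $x$ minimize $\Phi$, and let $q$ solve problem $\xi=\alpha\nabla H(x)$. Suppose either that $x(q)=x$ or that $H$ is concave. In both cases,

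$$
L(q)+\alpha H(x(q))\le L(q)+\alpha H(x)+\xi\cdot(x(q)-x)=\alpha H(x)+V(\xi)-\xi\cdot x\le\Phi(x)=V_H.
$$

So $q$ attains the infimum. ∎
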